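\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Hilbert--Arnold problem in Filippov systems]{The Hilbert--Arnold Problem for\\ Global Connections in Filippov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
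We determine, up to a factor depending only on the dimension $d\geq3$, how many crossing limit cycles can bifurcate from a polycycle through tangential singularities in a generic $k$-parameter family of Filippov systems. Counting the cycles that follow the polycycle once, the maximum lies between $2^{\lfloor k/d\rfloor}$ and $d^{\,d-1}2^{k/d}$. The upper bound needs no assumption on the number of singularities, on their contact orders, or on the stability of the polycycle, and it also holds in the plane. In addition, we show that for $d\geq 3$ a polycycle in general position produces at most one crossing cycle, and we describe its bifurcation diagram when the singularities are regular folds.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The number of limit cycles that can be born from a polycycle is called its cyclicity. The local \textit{Hilbert--Arnold problem} asks for the largest cyclicity that occurs in generic $k$-parameter families. For elementary polycycles of smooth planar vector fields, Ilyashenko and Yakovenko \cite{IY} proved that this number is finite, and Kaloshin \cite{Ka03} bounded it by $2^{25k^2}$. Recently, Gulkanov \cite{Gu}, building on \cite{O}, obtained finiteness for arbitrary singular points, without a bound in terms of $k$. Arnold also raised the question for polycycles in higher dimension, where one has to fix the number of turns of the cycles being counted (see \cite{Ka01}). To our knowledge, the order of growth in $k$ is not known in any of these settings.

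In a Filippov system \cite{F}, the vertices of a polycycle may be tangencies with the switching manifold. The planar loop through one fold was studied by Kuznetsov et al.\ \cite{KRG}, Guardia et al.\ \cite{GST} and Freire et al.\ \cite{FPT}, and the loop through a two-fold by Novaes et al.\ \cite{NTZ}. Andrade, Gomide and Novaes \cite{AGN} reduced the search for crossing cycles near a planar polycycle to a system of equations, the \textit{crossing system}. They proved that at most one crossing limit cycle bifurcates if every connection leaves its singularity tangentially and reaches the next one transversally, and they obtained two bifurcation diagrams of codimension two. Stability criteria and lower bounds for the cyclicity were given by Santana \cite{S}. For connections in dimension three, see \cite{GT,P3}.

Here we treat polycycles through tangential singularities in every dimension and every codimension. We bound the number of solutions of the crossing system in terms of the number of parameters alone, and we show that the bound has the right order in every dimension greater than two.

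\subsection{Filippov systems}

Let $M\subset\R^d$ be open, with $d\geq 2$, and put
\[
m=d-1 .
\]
Let $h:M\to\R$ be smooth, with $0$ a regular value and $\s=h^{-1}(0)\neq\emptyset$, and write $M^\pm=\{\pm h>0\}$. A \textbf{Filippov system} $Z=(X,Y)$ is a pair of $C^\infty$ vector fields on $M$, where $X$ acts in $M^+$ and $Y$ acts in $M^-$. We denote by $\Omega$ the space of these pairs and by $\Omega_k$ the space of smooth families $(Z_\la)_{\la\in\R^k}$. Both carry the compact-open $C^\infty$ topology, so they are second countable Baire spaces.

A point of $\s$ is a \textbf{crossing point} if $Xh\cdot Yh>0$ there. A \textbf{crossing cycle} is a closed curve made of orbit arcs of $X$ in $M^+$ and of $Y$ in $M^-$, joined at crossing points. A vector field $V$ has \textbf{contact of order} $n$ with $\s$ at $q$ if $V^nh$ is the first of the Lie derivatives $Vh,V^2h,\dots$ that does not vanish at $q$. The case $n=2$ is a \textbf{fold}. A point where one of $X,Y$ is nonzero and tangent to $\s$, while the other is transversal, is a \textbf{regular-tangential singularity}. It is a \textbf{regular fold} if the contact has order two.

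\subsection{Polycycles and their cyclicity}

\begin{definition}\label{def:poly}
A \textbf{$\s$-polycycle} of $Z$ is a simple closed curve $\Gamma=\gamma_1\cup\dots\cup\gamma_N$, with $N\geq2$ even and $\Gamma\cap\s$ finite, with the following properties. Put $V_i=X$ for odd $i$ and $V_i=Y$ for even $i$.
\begin{enumerate}[i)]
\item $\gamma_i$ is a compact arc of a regular orbit of $V_i$, going from $q_i\in\s$ to $q_{i+1}\in\s$ in time $t_i>0$, where $q_{N+1}=q_1$.
\item $\gamma_i\subset\overline{M^+}$ for odd $i$, and $\gamma_i\subset\overline{M^-}$ for even $i$.
\end{enumerate}
The points $q_i$ are the \textbf{switching points} of $\Gamma$.
\end{definition}

At a switching point, either field or both may be tangent to $\s$, to any order. The arcs may also graze $\s$ at interior points. The data $q_i,t_i,V_i$ are extended $N$-periodically to all $i\in\Z$.

\begin{definition}\label{def:cycl}
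Let $\delta>0$ be small and let $\widetilde Z$ be close to $Z$. An orbit of $\widetilde Z$ \textbf{follows} $\Gamma$ if it is a concatenation of orbit arcs of $\widetilde V_i$, $i\in\Z$, where the $i$-th arc starts at a point $z_i\in\s$ with $|z_i-q_i|<\delta$ and lasts a time within $\delta$ of $t_i$. It follows $\Gamma$ \textbf{once} if $z_{i+N}=z_i$ for all $i$. The \textbf{cyclicity} of $\Gamma$ is the upper limit, as $\widetilde Z\to Z$ and $\delta\to0$, of the number of crossing cycles of $\widetilde Z$ that follow $\Gamma$ once. The cyclicity \textbf{in a family} is defined in the same way, with $\widetilde Z$ taken in the family.
\end{definition}

Near a regular-tangential singularity all crossings go in the same direction, so a crossing orbit meets $\s$ at most once there. Thus, for polycycles through such singularities, we are counting the crossing cycles that make one turn in a thin tube around $\Gamma$. In the plane these are the cycles considered in \cite{AGN}.

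The \textbf{Hilbert--Arnold number} $B_d(k)$ is the least $B$ such that, for all families in a residual subset of $\Omega_k$, every $\s$-polycycle has cyclicity at most $B$ in the family.

\subsection{Main results}

Our first result is an upper bound that depends only on $d$ and $k$.

\begin{mtheorem}\label{thmA}
Let $d\geq2$ and $k\geq0$. For all families in a residual subset of $\Omega_k$, every $\s$-polycycle of every $Z_\la$ has cyclicity at most $d^{\,d-1}2^{k/d}$. The bound holds for all perturbations in $\Omega$, and not only for those inside the family.
\end{mtheorem}

The next result shows that the exponent cannot be improved.

\begin{mtheorem}\label{thmB}
Let $d\geq3$ and $k\geq d$. There is a nonempty open subset of $\Omega_k$ in which every family has a $\s$-polycycle $\Gamma$ with the following properties. All singularities of $\Gamma$ are regular folds, and $\Gamma$ gives birth, inside the family, to $2^{\lfloor k/d\rfloor}$ hyperbolic crossing limit cycles that follow it once. The same systems have infinitely many crossing cycles that follow $\Gamma$ several times.
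\end{mtheorem}

Together, the two theorems give
\[
2^{\lfloor k/d\rfloor}\leq B_d(k)\leq d^{\,d-1}\,2^{k/d}\qquad (k\geq d\geq3).
\]
In other words, doubling the cyclicity costs asymptotically $d$ parameters. The last assertion of Theorem \ref{thmB} shows that the number of turns has to be fixed.

The polycycles in Theorem \ref{thmB} are special: in addition to their tangencies, certain tangent hyperplanes along them coincide. This cannot be avoided. In Section \ref{sec:hyp} we define \textbf{hyperbolic} $\s$-polycycles by an open condition on the linear part of the crossing system, and we prove the following.

\begin{mtheorem}\label{thmC}
Let $\Gamma$ be a $\s$-polycycle of $Z$.
\begin{enumerate}[i)]
\item If $d\geq3$, then $\Gamma$ becomes hyperbolic after an arbitrarily small perturbation of $Z$ that preserves its contact orders.
\item If $\Gamma$ is hyperbolic, then every system close to $Z$ has at most one crossing orbit following $\Gamma$. When this orbit exists, it is a hyperbolic cycle and it follows $\Gamma$ once.
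\item Suppose that $\Gamma$ is hyperbolic and meets $\s$ only at switching points, of which $s$ are regular folds and the others are crossing points. Then there is a submersion $\beta=(\beta_1,\dots,\beta_s)$, defined near $Z$ in $\Omega$ and vanishing at $Z$, such that the cycle in ii) exists if and only if all $\beta_j>0$. On the boundary of this orthant the cycle becomes a $\s$-polycycle through exactly those folds for which $\beta_j=0$.
\end{enumerate}
\end{mtheorem}

Thus, for $d\geq3$, the uniqueness found in \cite{AGN} for a special class of planar polycycles holds in general position for every pattern of tangencies.

Theorem \ref{thmA} rests on an algebraic inequality, Theorem \ref{thm:alg}. We attach $d$ multiplicities to the chain of transition maps along $\Gamma$. They are mixed multiplicities in the sense of Teissier \cite{T}. We prove that each condition imposed on the chain at most doubles their \emph{product}, whereas the number of cycles is controlled by their \emph{minimum}. For a single map germ, bounds for the multiplicity in generic families can be found in \cite{GK,Ka01}. The final step in the proof of Theorem \ref{thmB} is the standard anti-integrable argument for H\'enon-like maps \cite{AA,DN}.

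The scope of these results has three limits. First, in the plane we obtain only the upper bound $B_2(k)\leq2^{1+k/2}$, and we do not determine the growth of $B_2(k)$; see Remark \ref{rem:plane}. Second, polycycles through equilibria and cycles with sliding segments are not considered. Third, near a point where both fields are tangent to $\s$, we count only cycles that switch as $\Gamma$ does.

\subsection{Structure of the paper}
Section \ref{sec:cross} introduces the crossing system and bounds the cyclicity by its multiplicity. Section \ref{sec:alg} is purely algebraic and compares this multiplicity with the codimension. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:hyp}, respectively.

\section{The Crossing System}\label{sec:cross}

\subsection{Transition maps}

We follow the method of \cite{AGN}. Choose an interior point $o_i\notin\s$ of $\gamma_i$ and a section $\tau_i$ transversal to $V_i$ at $o_i$. Projection along the orbits of $V_i$ defines a submersion $\pi_i$ from a neighborhood of $\gamma_i$ to $\tau_i$. Here $V_i$ is regarded as a smooth field on all of $M$. The \textbf{transition maps} are the restrictions
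\[
F_i=\pi_i|_{\s}:(\s,q_i)\to(\tau_i,o_i),\qquad G_i=\pi_i|_{\s}:(\s,q_{i+1})\to(\tau_i,o_i).
\]
In local coordinates they are germs $(\R^m,0)\to(\R^m,0)$. The kernel of $dF_i(q_i)$ is $T_{q_i}\s\cap\R V_i(q_i)$, and likewise for $G_i$. So all these germs have corank at most one, and they are singular exactly at tangencies.

The same sections define transition maps for every system close to $Z$. An orbit following $\Gamma$ gives a solution of
\begin{equation}\label{cross}
F_i(z_i)=G_i(z_{i+1}),\qquad i\in\Z,
\end{equation}
and a crossing orbit is determined by this solution. With $z_{i+N}=z_i$ we get $mN$ equations in $mN$ unknowns, which form the \textbf{crossing system}.

\subsection{Multiplicity}

The \textbf{multiplicity} of $\Gamma$ is
\begin{equation}\label{mu}
\mu=\dim\ \R[[z_1,\dots,z_N]]\big/\big(F_i(z_i)-G_i(z_{i+1}):\ 1\leq i\leq N\big),\qquad z_{N+1}=z_1 .
\end{equation}
It does not depend on the sections, because a change of $\tau_i$ composes $F_i$ and $G_i$ with the same diffeomorphism. The following fact is classical, and we include a short proof.

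\begin{lemma}\label{lem:mu}
The cyclicity of $\Gamma$ is at most $\mu$.
\end{lemma}

\begin{proof}
Write the crossing system as $f=0$, and suppose that $\mu<\infty$. If the claim fails, there are maps $f_n\to f$ in $C^\infty$, each with $\mu+1$ distinct zeros, and these zeros tend to $0$. Let $L_n$ be the space of polynomials of degree at most $\mu$ that vanish at these zeros. It has codimension $\mu+1$ among all polynomials of degree at most $\mu$. Passing to a subsequence, we may assume that $L_n\to L$.

Kergin interpolation \cite{Ke,Mi} assigns to a smooth function and $\mu+1$ points a polynomial of degree at most $\mu$ with the same values at these points. It depends continuously on the points and on the function in the $C^\mu$ topology, and it is the Taylor polynomial when the points coincide. Apply it to the product of a component of $f_n$ with a fixed polynomial. The interpolant lies in $L_n$. In the limit, $L$ contains the $\mu$-jet of every element of the ideal generated by the components of $f$. This ideal therefore has colength at least $\mu+1$, a contradiction.
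\end{proof}

\subsection{Perturbations of transition maps}\label{sec:pert}

We use two kinds of perturbation.

\textbf{(P1)} Let $W$ be a vector field supported in a small ball around $q_i$, with flow $\Phi_t$. Replace $V_i$ by $(\Phi_t)_*V_i$ and leave the other field unchanged. Then $F_i$ becomes $\pi_i\circ\Phi_t^{-1}|_\s$. No other transition germ changes, because $\Gamma$ is simple. The derivative of $F_i$ at $t=0$ is $-d\pi_i(W)|_\s$, which is an arbitrary germ, since $\pi_i$ is a submersion. The same applies to $G_i$, with a ball around $q_{i+1}$.

\textbf{(P2)} Let $D_\la$ be a smooth family of orientation preserving local diffeomorphisms of $\tau_i$, with $D_0(o_i)=o_i$. By changing $V_i$ in a small flow box just before $\tau_i$, we can replace $F_i$ by $D_\la\circ F_i$ for small $\la$, while keeping $\Gamma$ as a polycycle at $\la=0$. Indeed, join the identity to $D_\la$ by an isotopy $D_{\la,t}$ that is stationary near $t=0,1$ and satisfies $D_{0,t}(o_i)=o_i$. In flow box coordinates, replace $\partial_t$ by $\partial_t+(\partial_tD_{\la,t})\circ D_{\la,t}^{-1}$, and cut off the added term away from $\gamma_i$. The change can be taken small if $D_\la$ is close to the identity.

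\section{Multiplicity and Codimension}\label{sec:alg}

Let $\J$ be the set of holomorphic germs $(\C^m,0)\to(\C^m,0)$ of corank at most one. We define $\mu$ on $\J^{2N}$ by \eqref{mu}, with $\C$ in place of $\R$. All conditions on germs considered below depend on jets of finite order. Their codimension is measured in a jet space of sufficiently high order. The goal of this section is the following result.

\begin{theorem}\label{thm:alg}
For all $N\geq1$ and $k\geq0$, the set of $(F_1,G_1,\dots,F_N,G_N)\in\J^{2N}$ with
\[
\mu>d^{\,d-1}2^{k/d}
\]
is determined by jets of finite order, is Zariski closed, and has codimension greater than $k$.
\end{theorem}

\subsection{Preliminaries}

Let $\m$ be the maximal ideal of $\C\{z\}$, $z\in\C^m$. The \textbf{degree} of $F\in\J$ is the colength of $F^*\m$. The germs of degree $n$ form a submanifold $\J_n$ of codimension $n-1$, and those of degree at least $n$ form a closed set of the same codimension. These are the Thom--Boardman strata $\Sigma^{1,\dots,1}$; see \cite[Chapters VI and VII]{GG}. Fix $k$, and let $\J'$ be the open set of germs of degree at most $k+1$. Its complement has codimension $k+1$, so the codimension estimate only needs to be proved in $(\J')^{2N}$.

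Let $A$ be a local analytic algebra with maximal ideal $\m_A$. By Nakayama's lemma, an ideal $I$ has colength at least $a$ if and only if $\dim A/(I+\m_A^a)\geq a$. This is a Zariski closed condition on finite jets of the generators of $I$.

Call a function $R$ of finitely many germs, with values in $(0,\infty]$, \textbf{admissible} if it takes finitely many values below each bound and every set $\{R\geq a\}$ is Zariski closed and determined by finite jets. Colengths are admissible. So are minima of colengths over auxiliary choices, and products of such minima. This gives the first two assertions of Theorem \ref{thm:alg}, and it shows that all sets used below are constructible. We say that an admissible function $R$ is \textbf{controlled} if
\[
\codim\{R\geq a\}\geq\log_2a\qquad\text{for all }a>0 .
\]

\begin{lemma}\label{lem:fubini}
Let $R(\xi)$ be controlled and let $R'(\xi,\eta)$ be admissible. Suppose that $\eta\mapsto R'(\xi,\eta)/R(\xi)$ is controlled whenever $R(\xi)<\infty$. Then $R'$ is controlled.
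\end{lemma}

\begin{proof}
The part of $\{R'\geq a\}$ where $R\geq a$ has codimension at least $\log_2a$. The rest is a finite union of parts on which $R$ equals some $b<a$. Such a part lies over a set of codimension at least $\log_2b$, with fibers of codimension at least $\log_2(a/b)$.
\end{proof}

Now let $A$ be Cohen--Macaulay of dimension $j$, and let $I=(f_1,\dots,f_p)$ be a proper ideal of finite colength. We use the following standard properties of the Samuel multiplicity $e(I;A)$; see \cite[Chapters 8 and 11]{HS}.

\begin{enumerate}
\item[(M1)] $e(I;A)$ is the least colength of an ideal generated by $j$ elements of $I$. It is attained by $j$ general linear combinations of $f_1,\dots,f_p$. For $j=0$ it is the length of $A$.
\item[(M2)] If $j\geq1$, the fiber cone of $I$ defines a projective variety $P_I\subset\mathbb{P}^{p-1}$ of dimension $j-1$. Linear forms with no common zero on $P_I$, evaluated at $(f_1,\dots,f_p)$, generate an ideal with the same multiplicity as $I$.
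\item[(M3)] If $j=1$, there are positive integers $\omega_b$, indexed by the branches $b$ of the curve $A$, such that the colength of any $(g)$ is $\sum_b\omega_b\ord_bg$ and $e(I;A)=\sum_b\omega_b\ord_bI$. Here $\ord_b$ is the order of vanishing on the normalization of $b$.
\end{enumerate}
Recall also that the quotient of $A$ by part of a system of parameters is Cohen--Macaulay.

\begin{definition}
A \textbf{$j$-germ} is a pair $(A,v)$, where $A$ is a Cohen--Macaulay local analytic algebra of dimension $j$ and $v=(v_1,\dots,v_m)\in\m_A^{\oplus m}$ generates an ideal of finite colength. Its multiplicity is $e(A,v)=e((v);A)$. For $F,G\in\J'$ we define its \textbf{image} and its \textbf{preimage} by
\[
F_*(A,v)=(A,F(v)),\qquad G^*(A,v)=\big(A\{z\}/(G(z)-v),\ z\big).
\]
\end{definition}

Since $F$ and $G$ are finite maps, both are again $j$-germs. In the next two subsections we fix a $j$-germ $(A_j,v^j)$ for each $j=0,\dots,m$, and we write $e_j$ for its multiplicity.

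\subsection{Images}

\begin{prop}\label{prop:image}
The function $F\mapsto\prod_{j=0}^m e\big(F_*(A_j,v^j)\big)/e_j$ is controlled on $\J'$.
\end{prop}

\begin{proof}
Call this function the gain of $F$. It equals $1$ on $\J_1$. Let $F\in\J_n$ with $n\geq2$. One of the coordinates of $\C^m$, say $x$, does not vanish on $\ker dF(0)$. Denote the others by $y$. Then
\[
F^*\m=(x^n,\ y-\varphi(x)),\qquad\varphi(x)=\varphi_1x+\dots+\varphi_{n-1}x^{n-1},
\]
for unique vectors $\varphi_s\in\C^{m-1}$. Composition with $(x,y)\mapsto(x,y-\varphi(x))$ identifies this open part of $\J_n$ with the product of the space of all $\varphi$ and the set of germs having $\varphi=0$. Hence a condition of codimension $c$ on $\varphi$ has codimension $n-1+c$ in $\J'$.

For $1\leq s\leq n$, let $I_s$ be the ideal of $A_j$ obtained by evaluating $(x^s,y-\varphi(x))$ at $v^j$, and put $a_{j,s}=e(I_s;A_j)$. This number depends only on $\varphi_1,\dots,\varphi_{s-1}$. Moreover $a_{j,1}=e_j$, the number $a_{j,n}$ is the multiplicity of the image, and $a_{0,s}=e_0$ for all $s$.

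Fix $j\geq1$ and $s<n$. Let $u$ and $\eta$ be the values of $x^s$ and of $y-\sum_{i<s}\varphi_ix^i$ at $v^j$, and put $\eta'=\eta-\varphi_su$. Then
\[
I_s=(u,\eta)=(u,\eta'),\qquad (u^2,\eta')\subset I_{s+1}\subset I_s .
\]
In particular $I_s^2\subset I_{s+1}$.

\textit{Claim 1: $a_{j,s+1}\leq2a_{j,s}$.} By (M1), $a_{j,s}$ is the colength of $j$ linear combinations of $u$ and the components of $\eta'$. After elimination, we may assume that $j-1$ of them do not involve $u$, so they lie in $I_{s+1}$. Let $B$ be the quotient of $A_j$ by these $j-1$ elements. It is a Cohen--Macaulay curve. By (M1), (M3) and the inclusion $I_s^2\subset I_{s+1}$,
\[
a_{j,s+1}\leq e(I_{s+1};B)\leq2e(I_s;B)\leq2a_{j,s}.
\]

\textit{Claim 2: for fixed $\varphi_1,\dots,\varphi_{s-1}$, the vectors $\varphi_s$ with $a_{j,s+1}>a_{j,s}$ form a set of codimension at least $m-j$.} Apply (M2) to the generators $(u,\eta)$ of $I_s$. The only common zero in $\mathbb{P}^{m-1}$ of the linear forms $\eta-\varphi_su$ is $[1:\varphi_s]$. If this point is not in $P_{I_s}$, then $(\eta')$ has the same multiplicity as $I_s$, and so does the intermediate ideal $I_{s+1}$. The claim follows because $\dim P_{I_s}=j-1$.

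Let $j_s$ be the least $j\in\{1,\dots,m-1\}$ with $a_{j,s+1}>a_{j,s}$, and let $j_s=m$ if there is none. By Claim 1, the gain of $F$ is at most $2^c$, where
\[
c=\sum_{s=1}^{n-1}(m-j_s+1)=n-1+\sum_{s=1}^{n-1}(m-j_s).
\]
By Claim 2, applied to $\varphi_1,\dots,\varphi_{n-1}$ in turn, the germs with a given sequence $(j_s)$ have codimension at least $c$ in $\J'$. There are finitely many choices of $n$, of $x$ and of $(j_s)$, so the proposition follows.
\end{proof}

\subsection{Preimages}

\begin{prop}\label{prop:preimage}
The function $G\mapsto\prod_{j=0}^m e\big(G^*(A_j,v^j)\big)/e_j$ is controlled on $\J'$.
\end{prop}

\begin{proof}
Again we call this function the gain, and it equals $1$ on $\J_1$. Let $n\geq2$, and let $\mathcal D$ be the group of germs of diffeomorphisms of $(\C^m,0)$. The map $\mathcal D\times\J_n\to\J_n$, $(\psi,G_0)\mapsto\psi\circ G_0$, is a trivial fibration. It therefore suffices to fix $G_0\in\J_n$ and show that
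\begin{equation}\label{goalG}
\codim\{\psi\in\mathcal D:\ \psi\circ G_0\text{ has gain at least }a\}\geq\log_2a-(n-1).
\end{equation}

There are local coordinates $(x,y)$ on the source and $(\alpha^0,\theta^0)$ on the target, with $x$ and $\alpha^0$ scalar, in which
\[
G_0(x,y)=(f(x,y),y),\qquad f(x,y)=\sum_{i\geq1}f_i(y)x^i,\qquad \ord_x f(x,0)=n .
\]
For $G=\psi\circ G_0$, put $(\alpha,\theta)=(\alpha^0,\theta^0)\circ\psi^{-1}$. Writing $v=v^j$, the algebra of $G^*(A_j,v)$ is
\[
A_j'=A_j\{x\}\big/\big(f(x,\theta(v))-\alpha(v)\big),
\]
and its distinguished ideal contains $x$ and the components of $v$. For $j=0$, the algebra $A_0'$ is free of rank $n$ over $A_0$. So the multiplicity of the preimage is $ne_0\leq2^{n-1}e_0$.

Let $j\geq1$, and write $\alpha=\alpha_1+\alpha_2+\cdots$ as a sum of homogeneous forms on $\C^m$. Define $b_{j,s}$ as the least colength in $A_j$ of an ideal
\[
\big(\alpha(v)+u(v),\ \ell_2(v),\dots,\ell_j(v)\big),
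\]
where $u\in\m^s$ and $\ell=(\ell_2,\dots,\ell_j)$ are linear forms. This number depends only on $\alpha_1,\dots,\alpha_{s-1}$, and $b_{j,1}=e_j$. If $B_\ell=A_j/(\ell(v))$ is a curve, put $\kappa_b=\ord_b(v)$ for each of its branches. By (M3), the minimum over $u$ for this $\ell$ equals
\begin{equation}\label{branch}
\sum_b\omega_b\min\big(\ord_b\alpha(v),\ s\kappa_b\big).
\end{equation}
Taking $\ell$ optimal for $b_{j,s}$, we get
\begin{equation}\label{double}
b_{j,s+1}\leq2b_{j,s}.
\end{equation}

\textit{Claim 1: $e(G^*(A_j,v))\leq b_{j,n}$.} Take $\ell$ optimal for $b_{j,n}$, and a linear form $\ell_1$ with $\ord_b\ell_1(v)=\kappa_b$ on all branches of $B_\ell$. For $c\in\C$, the colength in $A'_j$ of the $j$ elements $x-c\ell_1(v),\ell_2(v),\dots,\ell_j(v)$ equals the colength in $B_\ell$ of
\[
-\alpha(v)+\sum_{i\geq1}c^if_i(\theta(v))\,\ell_1(v)^i .
\]
For general $c$, the order of this element on a branch is the least order of the coefficients of the powers of $c$. The coefficient of $c^0$ has order $\ord_b\alpha(v)$, and that of $c^n$ has order $n\kappa_b$. The claim follows from (M1), (M3) and \eqref{branch}.

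\textit{Claim 2: for fixed $\alpha_1,\dots,\alpha_{s-1}$, the closed set $T$ of forms $\alpha_s$ with $b_{j,s+1}>b_{j,s}$ has codimension at least $j$.} By semicontinuity, the tuples $\ell$ that are optimal for $b_{j,s}$ form a Zariski open dense set. Take one of them. On a branch $b$ of $B_\ell$ we have $v=w_bt^{\kappa_b}+\cdots$, with $w_b\neq0$ and $\ell(w_b)=0$. If $\alpha_s\in T$, then \eqref{branch} shows that $\ord_b\alpha(v)>s\kappa_b$ on some branch. The vanishing of the coefficient of $t^{s\kappa_b}$ reads $\alpha_s(w_b)=c_b$, where $c_b$ depends only on the branch and on $\alpha_1,\dots,\alpha_{s-1}$. So each irreducible component $T'$ of $T$ lies in one of these finitely many hyperplanes.

Let $D$ be the linear span of the differences of elements of $T'$. We have shown that the forms in $D$ have a common nonzero root in $\ker\ell$, for general $\ell$. Their common zero set is thus a cone of dimension at least $j$, and it contains $j$ linearly independent vectors. Forms of degree $s$ take arbitrary values at such vectors. Hence $D$, and so $T'$, has codimension at least $j$.

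Let $j_s$ be the largest $j\in\{1,\dots,m\}$ with $b_{j,s+1}>b_{j,s}$, and let $j_s=0$ if there is none. By Claim 1 and \eqref{double}, the gain of $G$ is at most $2^{n-1+c}$, where $c=\sum_{s=1}^{n-1}j_s$. By Claim 2, the jets $(\alpha_1,\dots,\alpha_{n-1})$ with a given sequence $(j_s)$ have codimension at least $c$. The group $\mathcal D$ acts transitively on the open set of jets with $\alpha_1\neq0$, so the corresponding set of $\psi$ also has codimension at least $c$. This proves \eqref{goalG}.
\end{proof}

\subsection{Closing the chain}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
A linear subspace $L\subset\C^m$ of dimension $j$, with its inclusion map, is a $j$-germ of multiplicity one. Apply to it the first $t$ of the operations
\[
(F_1)_*,\ G_1^*,\ (F_2)_*,\ G_2^*,\ \dots,\ (F_N)_*,\ G_N^* .
\]
Let $e_j^{(t)}$ be the minimum over $L$ of the resulting multiplicity, and put $E_t=\prod_{j=0}^me_j^{(t)}$. By (M1), each $e_j^{(t)}$ is a minimum of colengths, so $E_t$ is admissible. Also $E_0=1$.

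Fix the first $t$ germs and choose a minimizing subspace for each $j$. Using the same subspaces after one more operation, we see that $E_{t+1}/E_t$ is at most the gain of the next germ. By Propositions \ref{prop:image} and \ref{prop:preimage} and Lemma \ref{lem:fubini}, all $E_t$ are controlled.

Consider the algebra of the open chain,
\[
A=\C\{z_1,\dots,z_{N+1}\}\big/\big(F_i(z_i)-G_i(z_{i+1}):\ 1\leq i\leq N\big).
\]
It is the algebra obtained from $L=\C^m$ after all $2N$ operations, so it is Cohen--Macaulay of dimension $m$. Let $I$ be the ideal generated by the components of $z_1$ and $z_{N+1}$, and put $\nu_0=e(I;A)$. Each $e_j^{(2N)}$ is the colength of $m$ elements of $I$, namely $m-j$ linear forms in $z_1$ and $j$ linear forms in $z_{N+1}$. By (M1), $\nu_0\leq e_j^{(2N)}$ for each of the $d$ values of $j$. Hence $\nu_0^d\leq E_{2N}$, and $\nu_0^d$ is controlled.

Now take two further germs $\phi,\psi:(\C^m,0)\to(\C^m,0)$, and put
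\[
g_i=\phi_i(z_1)-\psi_i(z_{N+1})\in A,\qquad 1\leq i\leq m .
\]
Let $\nu_i$ be the least colength of an ideal generated by $g_1,\dots,g_i$ and $m-i$ linear forms in $(z_1,z_{N+1})$. We claim that, if $\nu_{i-1}<\infty$ and $c\geq1$ is an integer, then
\begin{equation}\label{close}
\codim\{(\phi_i,\psi_i):\ \nu_i>c\,\nu_{i-1}\}\geq c .
\end{equation}
Indeed, let $\ell_i,\dots,\ell_m$ be optimal for $\nu_{i-1}$, and consider the Cohen--Macaulay curve $A/(g_1,\dots,g_{i-1},\ell_{i+1},\dots,\ell_m)$. With $\kappa_b=\ord_bI$, property (M3) gives
\[
\nu_{i-1}\geq\sum_b\omega_b\kappa_b,\qquad\nu_i\leq\sum_b\omega_b\ord_bg_i .
\]
So $\nu_i>c\,\nu_{i-1}$ forces $\ord_bg_i>c\kappa_b$ on some branch. This is a linear condition on $(\phi_i,\psi_i)$. Some component $w$ of $z_1$ or $z_{N+1}$ has order $\kappa_b$, and the powers $w,w^2,\dots,w^c$ have distinct orders not exceeding $c\kappa_b$. Thus the condition has codimension at least $c$, which proves \eqref{close}.

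Put $R_i=(\nu_i/d^{\,i})^d$. Given $a\geq1$, let $c$ be the largest integer smaller than $d\,a^{1/d}$. The inequality $R_i\geq aR_{i-1}$ implies $\nu_i>c\,\nu_{i-1}$. Moreover
\[
a^{1/d}\leq\frac{c+1}{d}\leq\lfloor c/d\rfloor+1\leq2^{c/d},
\]
so $c\geq\log_2a$. By \eqref{close} and Lemma \ref{lem:fubini}, the function $R_m$ is controlled. In particular, the set $\{\nu_m>d^{\,m}2^{k/d}\}$ has codimension greater than $k$.

Finally, if $\phi,\psi\in\mathcal D$, then $\nu_m$ is the multiplicity $\mu$ of the tuple
\[
(F_1\circ\phi^{-1},\,G_1,\,\dots,\,F_N,\,G_N\circ\psi^{-1}).
\]
The map $(\J')^{2N}\times\mathcal D^2\to(\J')^{2N}$ defined by this formula is a trivial fibration, so it preserves codimensions of preimages. The theorem follows.
\end{proof}

\section{$\s$-Polycycles in Generic Families}

\subsection{Arbitrary $\s$-polycycles}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thmA}]
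Put $\nu=\lfloor d^{\,d-1}2^{k/d}\rfloor$. By Lemma \ref{lem:mu}, it suffices to show that all $\s$-polycycles of a generic family have $\mu\leq\nu$.

Take a family $Z^0\in\Omega_k$ and a $\s$-polycycle of $Z^0_{\la_0}$, with switching points $q=(q_1,\dots,q_N)$. Fix sections and local coordinates as in Section \ref{sec:cross}. For a family $Z$ close to $Z^0$, and for $(\la,z)$ in a compact neighborhood $K$ of $(\la_0,q)$ in $\R^k\times\s^N$, define
\[
\Psi_Z(\la,z)=\Big(F_i(z_i)-G_i(z_{i+1}),\ j^\nu F_i(z_i),\ j^\nu G_i(z_{i+1})\Big)_{1\leq i\leq N}.
\]
Here $F_i,G_i$ are the transition maps of $Z_\la$, and the jets are taken without their constant terms. Let $\mathcal B$ be the subset of the target on which all $F_i(z_i)-G_i(z_{i+1})$ vanish and $\mu>\nu$. It is closed in the set of jets of corank at most one. The real points of a complex algebraic set have real dimension at most its complex dimension. Hence, by Theorem \ref{thm:alg}, $\mathcal B$ is a finite union of submanifolds of codimension greater than $mN+k=\dim K$.

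By (P1), the derivative of $\Psi_Z(\la_0,q)$ with respect to $Z$ is onto at $Z^0$. So there is a finite-dimensional subspace $P\subset\Omega$ on which it is onto. After shrinking $K$, this remains true for all $(\la,z)\in K$ and all $Z$ in an open neighborhood $\mathcal U$ of $Z^0$.

For $Z\in\mathcal U$ and small $p\in P$, the set $\{(p,\la,z):\Psi_{Z+p}(\la,z)\in\mathcal B\}$ is then contained in a finite union of manifolds of dimension less than $\dim P$. Its projection to $P$ has measure zero. Therefore
\[
\mathcal N=\{Z\in\mathcal U:\ \Psi_Z(K)\cap\mathcal B\neq\emptyset\}
\]
has empty interior. It is closed in $\mathcal U$, because $K$ is compact, so it is nowhere dense.

For each $N$, the data $(Z,\la,q_1,\dots,q_N,t_1,\dots,t_N)$ of all $\s$-polycycles form a subspace of a second countable space. We have shown that each point of this subspace has a neighborhood in which $\mu>\nu$ implies that $Z$ belongs to a fixed nowhere dense set $\mathcal N$. Countably many such neighborhoods cover the subspace. The complement of the union of the corresponding sets $\mathcal N$, over all $N$, is the required residual set.
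\end{proof}

\subsection{$\s$-Polycycles having many limit cycles}\label{sec:lower}

In this section we prove Theorem \ref{thmB}. Let $d\geq3$ and $c=\lfloor k/d\rfloor$. We may assume that $k=cd$, since additional parameters can be set equal to zero. The construction takes place in a chart where $\s$ is a hyperplane and $h$ is a coordinate.

\subsubsection*{Step 1: the model family}
Take a plane transversal to $\s$, with coordinates $(t,h)$. For $i=1,\dots,c$, draw the graph of $h=(t-2i+1)^2(t-2i)^2$ over $[2i-1,2i]$. Join these graphs into a simple closed curve by lower semicircles from $2i$ to $2i+1$, for $i<c$, and from $2c$ to $1$. Choose $X$ tangent to the graphs and $Y$ tangent to the semicircles, both nonzero along them. We obtain a $\s$-polycycle with $2c$ regular folds.

In this section the index $i$ numbers the arcs of $X$, modulo $c$. We write $F_i,G_i$ for their transition maps, and $H_i$ for the local diffeomorphism of $\s$ defined by the following arc of $Y$. Let $u_i$ and $u_i'$ denote points of $\s$ near the beginning and the end of the $i$-th arc of $X$. Equations \eqref{cross} become
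\begin{equation}\label{crossB}
F_i(u_i)=G_i(u_i'),\qquad H_i(u_i')=u_{i+1}.
\end{equation}

By the normal form of a fold map \cite[Chapter III]{GG}, there are coordinates $u_i=(x,y)$ and $u'_i=(x',y')$ in $\R\times\R^{m-1}$, and two coordinate systems on the section, in which $F_i=(x^2,y)$ and $G_i=(x'^2,y')$. We choose signs so that $Xh$ is a positive multiple of $x$ at the beginning of the arc and a negative multiple of $x'$ at the end. Since $m\geq2$, we can write $y=(\eta,\hat y)$ and $y'=(\eta',\hat y')$, with $\eta,\eta'$ scalar. Changing the sign of $\eta'$ if necessary, the two coordinate systems on the section have the same orientation.

Applying (P2) on every arc, we obtain a family $Z^0$ with
\begin{equation}\label{model}
\begin{aligned}
F_i(x,y)&=\big(x^2+\eta^2+\langle p_i,y\rangle+r_i,\ y\big),\qquad G_i(x',y')=(x'^2,y'),\\
H_i(x',y')&=\big(b_i\pm\eta'/100,\ 100\,x',\ \hat y'/2\big).
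\end{aligned}
\end{equation}
The sign in each $H_i$ is the one allowed by orientation. The parameters are $\la=(p_i,r_i,b_i)_{i=1}^c$, with $p_i\in\R^{m-1}$ and $r_i,b_i\in\R$. Their number is $c(m+1)=k$.

\subsubsection*{Step 2: the polycycle persists}
Let $Z$ be a family close to $Z^0$, and keep the same coordinates. For a map $F=(F^1,F^2)$ with values in $\R\times\R^{m-1}$, put $\sigma_F=\partial_yF^1(\partial_yF^2)^{-1}$. Define $\Theta_Z(\la,u,u')$ to have the components
\[
F_i(u_i)-G_i(u_i'),\quad H_i(u_i')-u_{i+1},\quad Xh(u_i),\quad Xh(u_i'),\quad\sigma_{F_i}(u_i)-\sigma_{G_i}(u_i').
\]
Its source and target both have dimension $2mc+k$.

We check that $d\Theta_{Z^0}(0)$ has trivial kernel. On a vector of the kernel, the third and fourth components give $x_i=x_i'=0$. The first gives $r_i=0$ and $y_i=y_i'$. The second then gives $\eta_{i+1}=0$, $b_i=0$ and $\hat y_{i+1}=\hat y_i/2$, so $\hat y_i=0$ by periodicity. The last component gives $p_i=0$.

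Consequently, for all $Z$ in a neighborhood of $Z^0$, the map $\Theta_Z$ has a smooth local inverse near $0$ that depends continuously on $Z$. For small $\e\geq0$, let $(\la^\e,a^\e,a'^\e)$ be the point at which
\[
F_i(a_i^\e)-G_i(a_i'^\e)=(-\e^2,0),\qquad H_i(a_i'^\e)-a^\e_{i+1}=\e\,(1,-100,0),
\]
and the remaining components of $\Theta_Z$ vanish. For $\e=0$ we get a $\s$-polycycle $\Gamma$ of $Z_{\la^0}$ with $2c$ regular folds. Its arcs lie on the correct sides of $\s$, since $X^2h>0$ near the folds and $Y$ is transversal to $\s$ there.

\subsubsection*{Step 3: rescaling}
Fix $\la=\la^\e$ with $\e>0$, and let $\sigma_i$ be the common value of $\sigma_{F_i}(a_i^\e)$ and $\sigma_{G_i}(a_i'^\e)$. Since $Xh$ vanishes at both points, the differentials $dF_i(a_i^\e)$ and $dG_i(a_i'^\e)$ have rank $m-1$. Hence the covector $(1,-\sigma_i)$ annihilates the images of both.

Substitute $u_i=a_i^\e+\e U_i$ and $u_i'=a_i'^\e+\e U_i'$, where $i$ now runs over $\Z$. System \eqref{crossB} is equivalent to
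\begin{equation}\label{scaled}
\frac{F_i^1-G_i^1-\sigma_i(F_i^2-G_i^2)}{\e^2}=0,\qquad\frac{F_i^2-G_i^2}{\e}=0,\qquad\frac{H_i(u_i')-u_{i+1}}{\e}=0 .
\end{equation}
The first numerator has no linear term in $(U_i,U_i')$. So, as $\e\to0$, the left-hand sides converge in $C^1$ on bounded sets to polynomials whose coefficients depend continuously on $Z$.

Write $U_i=(x_i,y_i)$ and $U_i'=(x_i',y_i')$. For $Z=Z^0$, the limit system is
\begin{equation}\label{limit}
\begin{gathered}
x_i^2+\eta_i^2-x_i'^2=1,\qquad y_i=y_i',\\
x_{i+1}=1\pm\frac{\eta_i'}{100},\qquad x_i'=1+\frac{\eta_{i+1}}{100},\qquad\hat y_{i+1}=\frac{\hat y_i'}{2}.
\end{gathered}
\end{equation}
Given a sequence of signs $\varsigma\in\{-1,1\}^\Z$, take $\hat y_i=0$ and look for a solution of
\[
\eta_i=\varsigma_i\sqrt{1+\Big(1+\frac{\eta_{i+1}}{100}\Big)^2-\Big(1\pm\frac{\eta_{i-1}}{100}\Big)^2}.
\]
On the ball of radius $2$ in $\ell^\infty(\Z)$, the radicand lies in $[0.92,1.08]$. The right-hand side maps this ball into itself, with Lipschitz constant less than $1/10$. Thus \eqref{limit} has a solution for each $\varsigma$, and it satisfies
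\[
\varsigma_i\eta_i\in[0.9,1.1],\qquad x_i,x_i'\in[0.98,1.02].
\]

The linearization of \eqref{limit} at this solution is invertible on bounded sequences, with a bound independent of $\varsigma$. Indeed, the equation for $\hat y$ is solved by a geometric series. After eliminating $x,x',y'$, the remaining operator is
\[
\xi\longmapsto\Big(2\eta_i\xi_i\pm\frac{2x_i}{100}\,\xi_{i-1}-\frac{2x_i'}{100}\,\xi_{i+1}\Big)_{i\in\Z},
\]
which is strictly diagonally dominant.

Only finitely many different maps occur in \eqref{scaled}. We can therefore apply the inverse function theorem in $\ell^\infty$ uniformly in $\varsigma$. For all $Z$ in a smaller neighborhood of $Z^0$ and all small $\e>0$, system \eqref{scaled} has a unique solution in a fixed small ball around each of the solutions above, and its linearization there is invertible. Different sequences $\varsigma$ give different solutions. By uniqueness, if the period of $\varsigma$ is a multiple of $c$, then the solution has the same period.

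\subsubsection*{Step 4: the solutions are crossing orbits}
We have $Xh(u_i)=\e\big(d(Xh)(a_i^0)\,U_i+o(1)\big)$. This is positive, because $x_i$ is close to $1$ and, for $Z^0$, the differential of $Xh|_\s$ is a positive multiple of $dx$. In the same way $Xh(u_i')<0$. Since $Yh(u_i)>0$ and $Yh(u_i')<0$, all these points are crossing points.

Near the folds, $h$ is strictly convex along the orbits of $X$. Away from the switching points, the arcs are close to those of $\Gamma$. So the interior of each arc lies in the correct open set $M^\pm$, and each solution is a crossing orbit of $Z_{\la^\e}$. These orbits tend to $\Gamma$ as $\e\to0$.

The $2^c$ sequences $\varsigma$ of period $c$ give $2^c$ different crossing cycles that follow $\Gamma$ once. They are hyperbolic, because a multiplier of modulus one would give a bounded nonzero sequence in the kernel of the linearization. Sequences of longer period give infinitely many further crossing cycles. This proves Theorem \ref{thmB}.\qed

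\begin{remark}\label{rem:plane}
The curve of Step 1 is also a $\s$-polycycle when $d=2$. In that case the crossing system reduces to $x_{i+1}^2=a_ix_i^2+\cdots$, for $i$ modulo $c$. It has multiplicity $2^c$ if $\prod a_i\neq1$, and it involves only $2c$ folds. So the exponent in Theorem \ref{thm:alg} is sharp for $d=2$ as well. However, there is no variable $\eta$ in the plane, and our construction does not turn these $2^c$ complex solutions into crossing cycles.
\end{remark}

\subsection{Hyperbolic $\s$-polycycles}\label{sec:hyp}

We return to the notation of Section \ref{sec:cross}, and put $S_i=dF_i(q_i)$ and $T_i=dG_i(q_{i+1})$.

\begin{definition}
Let $\Delta(\rho)$ be the determinant of the linear system
\[
S_i\xi_i=T_i\xi_{i+1}\quad(1\leq i\leq N),\qquad\xi_{N+1}=\rho\,\xi_1,
\]
in the unknowns $\xi_1,\dots,\xi_N$. The $\s$-polycycle $\Gamma$ is \textbf{hyperbolic} if the polynomial $\Delta$ has no root of modulus one.
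\end{definition}

For a crossing cycle this is the usual notion. In the plane, $\Delta(\rho)=\pm(\prod S_i-\rho\prod T_i)$. So a planar polycycle is hyperbolic if some $S_i$ vanishes and no $T_i$ does, which covers the case treated in \cite{AGN}. It is never hyperbolic if some $S_i$ and some $T_j$ both vanish.

\begin{proof}[Proof of Theorem \ref{thmC}]
i) Use (P1) with fields $W$ that vanish at the switching point and are tangent to $\s$. This multiplies $S_i$ and $T_i$ on the right by arbitrary matrices close to the identity. By (P2), and by a change of coordinates on $\tau_i$, we can do the same on the left. These perturbations preserve the contact orders, and they realize all nearby tuples $(S_i,T_i)$ with the same ranks. It remains to show that hyperbolic tuples are dense among the tuples with given ranks, each rank being $m$ or $m-1$.

These tuples are the real points of a smooth irreducible variety. Since $m\geq2$, it contains a tuple of the form
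\[
S_i=\diag(a_i,1,1,\dots,1),\qquad T_i=\diag(1,b_i,1,\dots,1),\qquad a_i,b_i\in\{0,1\}.
\]
For this tuple,
\[
\Delta(\rho)=\pm\Big(\prod a_i-\rho\Big)\Big(1-\rho\prod b_i\Big)(1-\rho)^{m-2}\not\equiv0 .
\]
Hence $\Delta\not\equiv0$ on a dense set of real tuples. Replacing $S_1$ by $tS_1$ multiplies the roots of $\Delta$ by $t$. So, if $\Delta\not\equiv0$, the new tuple is hyperbolic for all but finitely many $t>0$.

ii) The linearization of \eqref{cross} is the operator $\xi\mapsto(S_i\xi_i-T_i\xi_{i+1})_{i\in\Z}$ on $\ell^\infty(\Z;\R^m)$. Grouping the indices into blocks of length $N$, it becomes a convolution operator whose symbol is a matrix polynomial with determinant $\Delta$. The inverse of the symbol is analytic near the unit circle, so its Fourier coefficients are summable. Thus the operator is invertible.

By the inverse function theorem, for every system close to $Z$, equations \eqref{cross} have exactly one solution $(z_i)$ in a fixed small ball of $\ell^\infty$ around $(q_i)$. It depends smoothly on the system, and the linearization there is invertible. By uniqueness, $z_{i+N}=z_i$. If this solution is a crossing orbit, it is therefore a cycle that follows $\Gamma$ once. It is hyperbolic by the argument of Step 4 above.

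iii) Let $q_{i_1},\dots,q_{i_s}$ be the folds. For a system $\widetilde Z$ close to $Z$, define
\[
\beta_j(\widetilde Z)=\widetilde Xh(z_{i_j})\cdot\widetilde Yh(z_{i_j}),
\]
where $(z_i)$ is the solution found in ii). Near each fold, $|h|$ is strictly convex along the tangent arc of $\Gamma$, since this arc lies on its own side of $\s$. Hence, near $z_{i_j}$, the perturbed arc lies on its own side and meets $\s$ transversally if $\beta_j>0$. It lies on its own side and has a fold at $z_{i_j}$ if $\beta_j=0$. It enters the wrong side if $\beta_j<0$. This gives the stated bifurcation diagram.

To see that $\beta$ is a submersion, apply (P1) at $q_{i_j}$ to the tangent field $V$, with $W(q_{i_j})=0$ and with $DW(q_{i_j})V(q_{i_j})$ transversal to $\s$. The values of all transition maps at the switching points do not change, so the solution remains $z_i=q_i$. Then $\beta_j$ varies with nonzero speed, while the other components of $\beta$ remain zero.
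\end{proof}

\end{document}
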